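\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

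\title{On duality for the Wasserstein alignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein alignment problem asks which map in a given family pushes a source measure closest to a target measure in optimal transport cost. Pal, Sen and Wong stated that, on compact spaces, this nonconvex problem has an exact convex dual whose target potential does not depend on the map. We show that their dual has a gap, even for planar rotations. We then prove an exact duality in which the target potential is still independent of the map but is a function of $k$ points, with $k$ arbitrary. It holds for coercive lower semicontinuous costs on Polish spaces. For every compact parameter space and every $k$, we determine the worst duality gap up to a factor of $20$. Finally, we show that no exact duality can provide efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$: deciding whether two weighted point clouds in the plane are optimally aligned is coNP-complete. The same construction shows that the inner product and quadratic Gromov--Wasserstein distances are NP-hard to compute in the plane.
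\end{abstract}

\section{Introduction}\label{sec:intro}

Comparing two data sets up to an unknown change of coordinates is a basic task in shape analysis, point-cloud registration and unsupervised translation \cite{AJJ,GJB}. When no correspondence between the data sets is given, optimal transport can supply one. Pal, Sen and Wong \cite{PSW} placed such problems in a common framework, whose data are:
\begin{itemize}
\item metric spaces $\X$ and $\Z$, carrying Borel probability measures $\mu$ and $\nu$;
\item a family $\T=\{T_\theta\}_{\theta\in\Theta}$ of Borel maps from $\X$ to $\Z$, indexed by a metric space $\Theta$;
\item a Borel cost $c$ on $\Z\times\Z$ and a penalty $R$ on $\Theta$.
\end{itemize}
Put $c_\theta(x,z):=c(T_\theta x,z)+R(\theta)$. Write $\Pi(\mu,\nu')$ for the set of couplings of $\mu$ and $\nu'$, and $\W_c$ for the optimal transport cost on $\Z$. The \emph{(penalized) Wasserstein alignment problem} is
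\begin{equation}\label{eq:primal}
\W:=\inf_{\theta\in\Theta}F(\theta,\nu),\qquad
F(\theta,\nu'):=\inf_{\pi\in\Pi(\mu,\nu')}\int c_\theta\,d\pi=\W_c\big((T_\theta)_\#\mu,\nu'\big)+R(\theta).
\end{equation}
We speak of the \emph{compact setting} when $\X,\Z,\Theta$ are compact and $c$, $R$ and $(\theta,x)\mapsto T_\theta x$ are continuous.

Let $\F_\mu$ be the space of continuous functions $\xi$ on $\X\times\Theta$ whose sections $\xi(\cdot,\theta)$ are $\mu$-integrable and all have the same integral, written $\int\xi\,d\mu$. The main result of \cite{PSW}, their generalized Kantorovich duality (Theorem 1.8), asserts that in the compact setting $\W$ equals
\begin{equation}\label{eq:D1}
\D_1:=\sup\Big\{\int\xi\,d\mu+\int\psi\,d\nu:\ \xi\in\F_\mu,\ \psi\in C(\Z),\ \xi(x,\theta)+\psi(z)\le c_\theta(x,z)\Big\}.
\end{equation}
The attraction of this formula is that one potential $\psi$ serves all transformations at once. Unfortunately, the assertion is false.

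\begin{example}[A triangle and a hexagon]\label{eg:hexagon}
Let $\X=\Z$ be the circle of radius $\sqrt2$ in $\R^2$, let $T_\theta$ be rotation by $\theta$, and take $c(y,z)=|y-z|^2$ and $R\equiv0$. Let $\mu$ be uniform on the vertices of an inscribed equilateral triangle, and let $\nu=\frac12\mu+\frac12(T_\pi)_\#\mu$. Both measures have mean zero and identity covariance. The infimum in \eqref{eq:primal} is attained and no rotation of $\mu$ has six atoms, so $\W>0$. On the other hand, a feasible pair satisfies $\xi(x,\theta)+\psi(T_\theta x)\le0$. Integrating against $\mu$ and averaging over $\theta\in\{0,\pi\}$ gives $\int\xi\,d\mu+\int\psi\,d\nu\le0$. Hence $\D_1=0$.
\end{example}

The faulty step is in \cite[Lemma 3.2]{PSW}. There the law of a randomized parameter is reweighted, while the conditional coupling given the parameter is kept. This preserves the marginal $\mu$ but not the marginal $\nu$. What \eqref{eq:D1} computes is the optimal value over all \emph{mixtures} of the measures $(T_\theta)_\#\mu$ (Proposition \ref{prop:level1}). For a group action and a metric cost, it is correct for all targets only if $\mu$ is invariant, in which case there is nothing to align (Corollary \ref{cor:convex}).

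In this paper we show that exactness can be restored with the same class $\F_\mu$ and with a potential that is still free of $\theta$. The potential must be allowed to see several target points.

\begin{definition}[Dual problem of level $k$]
For $k\ge1$, let $\D_k$ be the supremum of $\int\xi\,d\mu+\int\psi\,d\nu^{\otimes k}$ over all $\xi\in\F_\mu$ and all continuous $\psi\in L^1(\nu^{\otimes k})$ such that
\begin{equation}\label{eq:constraint}
\frac1k\sum_{i=1}^k\xi(x_i,\theta)+\psi(z_1,\dots,z_k)\le\frac1k\sum_{i=1}^kc_\theta(x_i,z_i)
\quad\text{for all }\theta\in\Theta,\ x_i\in\X,\ z_i\in\Z.
\end{equation}
\end{definition}

Each level is a linear program in $(\xi,\psi)$, and the first is \eqref{eq:D1}. We will need neither compactness nor continuity.

\begin{assumption}\label{asmp}
\begin{itemize}
\item[(i)] The spaces $\X$, $\Z$ and $\Theta$ are Polish.
\item[(ii)] The function $(x,\theta,z)\mapsto c_\theta(x,z)\in(-\infty,\infty]$ is lower semicontinuous, and $c_\theta(x,z)\ge-a(x)-b(z)$ for some continuous $a\in L^1(\mu)$ and $b\in L^1(\nu)$.
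\item[(iii)] If $(x_l,z_l)$ converges and $\sup_lc_{\theta_l}(x_l,z_l)<\infty$, then $(\theta_l)$ has a convergent subsequence.
\end{itemize}
\end{assumption}

\begin{remark}[Scope of the assumption]
Besides the compact setting, this covers orthogonal maps and rigid motions with the cost $|y-z|^p$, $p>0$, for arbitrary measures on $\R^d$. It also covers the inner product Gromov--Wasserstein problem \cite[Example 1.3]{PSW} for measures with fourth moments. There $\Theta$ is a full matrix space and $c_A(x,z)=8\|A\|^2-8x^\top Az\ge-|x|^4-|z|^4$. Condition (iii) cannot be dropped; see Example \ref{eg:point}.
\end{remark}

Our first two theorems are proved in Section \ref{sec:duality}.

\begin{theorem}[Exact Kantorovich duality]\label{thm:duality}
Under Assumption \ref{asmp}, we have $\D_1\le\D_2\le\cdots$ and
\[
\W=\sup_{k\ge1}\D_k.
\]
\end{theorem}

The gap at level $k$ is governed by the parameter space alone. For a compact metric space $(\Theta,d_\Theta)$, let $N(\eps)$ be the least number of open $\eps$-balls that cover it, and set
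\[
\delta_k(\Theta):=\min\Big\{1,\ \inf_{\eps>0}\Big(\eps+\sqrt{\tfrac{\log N(\eps)}{k}}\Big)\Big\}.
\]
Call a problem in the compact setting \emph{normalized} if $0\le c_\theta\le1$ and $|c_\theta-c_{\theta'}|\le d_\Theta(\theta,\theta')$. This can always be arranged by an affine change of the cost, followed by adding $\|c_\theta-c_{\theta'}\|_\infty$ to the metric.

\begin{theorem}[Sharp duality gap]\label{thm:gap}
Let $\Theta$ be any compact metric space and let $k\ge1$.
\begin{itemize}
\item[(i)] Every normalized problem over $\Theta$ satisfies $\W-\D_k\le\delta_k(\Theta)$.
\item[(ii)] Some normalized problem over $\Theta$, with $R\equiv0$ and with $c$ the metric of $\Z$, satisfies $\D_k=0$ and $\W\ge\delta_k(\Theta)/20$.
\item[(iii)] In the compact setting, $\D_k=\W$ if and only if $\D_1=\W$.
\end{itemize}
\end{theorem}

\begin{remark}[Discussion]
A target point drawn from $\nu$ cannot tell $\nu$ from a mixture with the same mean. A sample of $k$ points can, because it concentrates. When $\X$ is a single point, $\D_k$ is the sample average lower bound of stochastic programming, whose monotonicity is due to \cite{MMW,NPR}. Part (i) combines a net in $\Theta$ with a maximal inequality for Kantorovich potentials, a device that Kato and Wang \cite{KW} use to bound sample complexity. Part (ii) shows that no chaining argument can improve it. For example, the worst gap over $\Theta=[0,1]^p$ has exact order $\sqrt{(\log k)/k}$ as $k\to\infty$. One could also close the gap by letting $\psi$ depend on $\theta$, but that only restates the classical duality for each $\theta$ separately.
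\end{remark}

What one would most like is an exact dual of manageable size, so that a dual solution certifies global optimality. By Theorem \ref{thm:gap}(iii), no fixed level is such a dual. Our third theorem, proved in Section \ref{sec:plane}, rules out every other candidate too, in the simplest geometric case.

\begin{theorem}[Alignment in the plane]\label{thm:hard}
Let $c(y,z)=|y-z|^2$ and $R\equiv0$. Consider finitely supported $\mu$ and $\nu$ whose atoms and weights are rational and written in binary.
\begin{itemize}
\item[(i)] On $\R^2$, it is coNP-complete to decide whether the identity is an optimal transformation, when $\T$ is $SO(2)$, $O(2)$ or the group of all isometries. The question is coNP-hard for $O(d)$ on $\R^d$, for each fixed $d\ge2$. In particular, computing $\W$ is NP-hard.
\item[(ii)] For every $r\ge1$ there are measures on $\R^2$ with at most $8r+7$ atoms each, and $2^r$ rotations, such that no coupling is optimal for two of these rotations.
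\end{itemize}
\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, optimal rotations do not in general have certificates of polynomial size that can be checked in polynomial time. This contrasts with a recent theorem of Bhattacharjee, Campbell and Shome \cite{BCS}, who answered a question of Rote. For $n$ \emph{equally weighted} points in the plane, they show that $n(n-1)$ matchings suffice for all rotations and that alignment takes $O(n^5)$ operations. Theorem \ref{thm:hard} shows that the first conclusion fails for general weights, as does the second unless $\mathrm P=\mathrm{NP}$. The dimension cannot be lowered, since $O(1)$ has two elements.

The construction also applies to the Gromov--Wasserstein distances
\[
\mathrm{IGW}^2:=\min_{\pi\in\Pi(\mu,\nu)}\iint|x\cdot x'-z\cdot z'|^2\,d\pi\,d\pi,\qquad
\mathrm{GW}^2:=\min_{\pi\in\Pi(\mu,\nu)}\iint\big||x-x'|^2-|z-z'|^2\big|^2\,d\pi\,d\pi.
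\]

\begin{corollary}[Gromov--Wasserstein distances]\label{cor:GW}
For measures on $\R^2$ as in Theorem \ref{thm:hard} and a rational $t$, it is NP-complete to decide whether $\mathrm{IGW}^2<t$, and also whether $\mathrm{GW}^2<t$.
\end{corollary}

The proof is in Appendix \ref{sec:GW}. NP-hardness of Gromov--Wasserstein distances was recently proved for graph metrics in \cite{BGP}; see also \cite{Soh}. We know of no earlier hardness result in a fixed dimension, either for the two distances above or for quadratic alignment.

\subsection{Open questions}
The weights in our hard instances are exponentially unbalanced. Is exact alignment of equally weighted point clouds in $\R^3$ solvable in polynomial time?

For compactly supported measures, the quadratic cost and $O(d)$, Theorem \ref{thm:gap}(i) bounds the gap by $O(\sqrt{(\log k)/k})$, while Example \ref{eg:point} has a gap of order $k^{-1/2}$. The extremal problems of Theorem \ref{thm:gap}(ii) are not Euclidean. What is the exact rate in each dimension?

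\section{The dual problems}\label{sec:basic}
We first give a general upper bound for $\D_k$, and then identify the first level.

\subsection{Basic properties}

\begin{lemma}\label{lem:split}
Suppose Assumption \ref{asmp}(i) and (ii) hold. Let $\nu^{\otimes k}=\sum_jp_j\gamma_j$ be a finite convex combination of probability measures with $p_j>0$, where all $k$ marginals of $\gamma_j$ equal $\nu_j$. Then, for any $\theta_j\in\Theta$,
\[
\D_k\le\sum_jp_jF(\theta_j,\nu_j).
\]
Moreover, $\D_k\le\D_{k+1}\le\W$.
\end{lemma}

\begin{proof}
Let $(\xi,\psi)$ be feasible and let $\pi_j\in\Pi(\mu,\nu_j)$. Draw $(Z_1,\dots,Z_k)\sim\gamma_j$, and then draw each $X_i$ from the conditional law of $\pi_j$ given $Z_i$. Then $(X_i,Z_i)\sim\pi_j$ for each $i$. Taking expectations in \eqref{eq:constraint} at $\theta=\theta_j$ gives
\[
\int\xi\,d\mu+\int\psi\,d\gamma_j\le\int c_{\theta_j}\,d\pi_j.
\]
The integrals are well defined because $\gamma_j\le\nu^{\otimes k}/p_j$. Now take the infimum over $\pi_j$ and average over $j$. The decomposition with a single term gives $\D_k\le\W$.

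For monotonicity, let $\psi'(z_1,\dots,z_{k+1})$ be the average of $\psi$ over the $k+1$ ways of deleting one point. Averaging \eqref{eq:constraint} in the same way shows that $(\xi,\psi')$ is feasible at level $k+1$, and its value is unchanged.
\end{proof}

\begin{example}[A one-point source]\label{eg:point}
If $\X$ is a point then $\F_\mu$ consists of the constants. In the compact setting it follows that $\D_k=\E\min_\theta\frac1k\sum_ic_\theta(Z_i)$, with $Z_i$ independent of law $\nu$. For instance, take $\mu=\delta_1$ and $\nu=\frac12(\delta_1+\delta_{-1})$ on the unit circle of $\mathbb C$, with rotations and the quadratic cost. Then $\W=2$ and
\[
\W-\D_k=\tfrac2k\,\E|Z_1+\dots+Z_k|\sim\sqrt{8/(\pi k)}.
\]

Next let $\nu$ be uniform on $[0,1]$. Let $\Theta$ be the set of continuous $\theta:[0,1]\to[0,1]$ with mean $\frac12$, under the uniform metric, and let $c_\theta(z)=\theta(z)$. (To put this in the form \eqref{eq:primal}, adjoin $\Theta$ to $\Z$ as a null set and let $T_\theta x=\theta$.) Assumption \ref{asmp}(i) and (ii) hold, and $\W=\frac12$. But any $k$ points are zeros of some $\theta$, so $\D_k=0$ for every $k$.
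\end{example}

\subsection{The first level}
Write $\rho_\theta:=(T_\theta)_\#\mu$. For $P$ in the set $\Prob(\Theta)$ of probability measures on $\Theta$, write $\rho_P:=\int\rho_\theta\,dP(\theta)$. The next result is equivalent to the correct part of the argument in \cite{PSW}, which identifies $\D_1$ with the value of their convex relaxation.

\begin{proposition}\label{prop:level1}
In the compact setting, $\D_1=\min_{P\in\Prob(\Theta)}\big\{\W_c(\rho_P,\nu)+\int R\,dP\big\}$.
\end{proposition}

\begin{proof}
As in \cite{PSW}, put $\psi^{\bar c}(y)=\min_z\{c(y,z)-\psi(z)\}$ and $I_\psi(\theta)=\int\psi^{\bar c}\,d\rho_\theta+R(\theta)$. The constraint in \eqref{eq:D1} reads $\xi(x,\theta)\le\psi^{\bar c}(T_\theta x)+R(\theta)$. It implies $\int\xi\,d\mu\le\min I_\psi$, and equality holds for $\xi=\psi^{\bar c}(T_\theta x)+R(\theta)-I_\psi(\theta)+\min I_\psi$. Hence
\begin{equation}\label{eq:maxmin}
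\D_1=\sup_{\psi\in C(\Z)}\ \min_{P\in\Prob(\Theta)}\Big\{\int I_\psi\,dP+\int\psi\,d\nu\Big\}.
\end{equation}
The expression in braces is continuous and concave in $\psi$. It is continuous and affine in $P$, which ranges over a compact convex set. Sion's minimax theorem \cite{Sion} therefore lets us exchange the supremum and the minimum. For fixed $P$, the supremum is $\W_c(\rho_P,\nu)+\int R\,dP$ by the classical Kantorovich duality.
\end{proof}

If $\theta$ minimizes $I_\psi$ for a Kantorovich potential $\psi$ of $\W_c(\rho_\theta,\nu)$, then \eqref{eq:maxmin} gives $F(\theta,\nu)\le\D_1\le\W$. So the optimality criterion of \cite[Corollary 1.11]{PSW} is sufficient, but no parameter satisfies it when $\D_1<\W$.

\begin{corollary}\label{cor:convex}
In the compact setting, suppose that $R\equiv0$ and that $c\ge0$ vanishes exactly on the diagonal. Then $\D_1=\W$ for every $\nu$ if and only if $\{\rho_\theta:\theta\in\Theta\}$ is convex. If $\Theta$ is a compact group acting on $\X=\Z$, this holds if and only if $\mu$ is invariant.
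\end{corollary}

\begin{proof}
The set $\{\rho_\theta\}$ is compact. If it is convex, it contains every $\rho_P$, and so $\D_1=\W$. If it is not, some $\nu=\rho_P$ lies outside it, and then $\D_1=0<\W$. A convex orbit contains its Haar average. That measure is invariant, so the orbit is a single point.
\end{proof}

\section{Exact Kantorovich duality}\label{sec:duality}
Throughout this section, $Z_1,Z_2,\dots$ are independent with law $\nu$.

\subsection{Construction of potentials}
The arguments of this subsection use only the function $c_\theta(x,z)$, and not its expression through $c$, $T_\theta$ and $R$.

Suppose that $0\le c_\theta\le B$ and that the functions $c_\theta$ have a common modulus of continuity on $\X\times\Z$. By \cite[Theorem 5.10]{V}, for each $\theta$ there are functions $f_\theta$ and $g_\theta$, each the $c_\theta$-transform of the other, such that
\[
f_\theta(x)+g_\theta(z)\le c_\theta(x,z),\qquad\int f_\theta\,d\mu=F(\theta,\nu),\qquad\int g_\theta\,d\nu=0.
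\]
Being $c_\theta$-transforms, they inherit the modulus of continuity and have oscillation at most $B$.

\begin{lemma}\label{lem:potentials}
Suppose in addition that $|c_\theta-c_{\theta'}|\le d_\Theta(\theta,\theta')$. Let $(\theta_j)$ be a finite or countable family whose open $\eps$-balls cover $\Theta$. Then
\[
\D_k\ge\W-\eps+\E\Big[\inf_j\frac1k\sum_{i=1}^kg_{\theta_j}(Z_i)\Big].
\]
\end{lemma}

\begin{proof}
Let $\lambda_j(\theta)$ be proportional to $2^{-j}(\eps-d_\Theta(\theta,\theta_j))^+$, with $\sum_j\lambda_j(\theta)=1$. Define
\[
\xi(x,\theta)=\W-\eps+\sum_j\lambda_j(\theta)\big(f_{\theta_j}(x)-F(\theta_j,\nu)\big),\qquad
\psi(z_1,\dots,z_k)=\inf_j\frac1k\sum_{i=1}^kg_{\theta_j}(z_i).
\]
The potentials are uniformly bounded and equicontinuous, so $\xi$ and $\psi$ are bounded and continuous. Also $\xi\in\F_\mu$, with $\int\xi\,d\mu=\W-\eps$. Since $\W\le F(\theta_j,\nu)$,
\[
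\xi(x,\theta)+\sum_j\lambda_j(\theta)g_{\theta_j}(z)\le\sum_j\lambda_j(\theta)c_{\theta_j}(x,z)-\eps\le c_\theta(x,z).
\]
Average this over the pairs $(x_i,z_i)$. The infimum defining $\psi$ is at most the average with weights $\lambda_j(\theta)$, so \eqref{eq:constraint} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
By Lemma \ref{lem:split}, it remains to show that $\sup_k\D_k\ge\W$.

Suppose first that the cost is nonnegative, bounded and Lipschitz in $(x,\theta,z)$. After rescaling $d_\Theta$, Lemma \ref{lem:potentials} applies to a dense sequence $(\theta_j)$ and any $\eps>0$. The functions $g_{\theta_j}$ have mean zero and are uniformly bounded and uniformly Lipschitz. Empirical measures on a separable metric space converge almost surely in the bounded Lipschitz metric \cite[Theorems 11.3.3 and 11.4.1]{Du}. By bounded convergence, the expectation in Lemma \ref{lem:potentials} tends to $0$ as $k\to\infty$. This settles the first case.

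In general, adding $a(x)+b(z)$ to the cost shifts $\W$ and every $\D_k$ by the same constant and preserves Assumption \ref{asmp}. So we may assume $c_\theta\ge0$. With $d$ the sum metric on $\X\times\Theta\times\Z$, let
\[
c^l_\theta(x,z):=\inf_{x',\theta',z'}\big\{\min(c_{\theta'}(x',z'),l)+l\,d\big((x,\theta,z),(x',\theta',z')\big)\big\}.
\]
These costs are bounded and Lipschitz, and they increase pointwise to $c_\theta$ by lower semicontinuity. Let $\W^l$ be their alignment values and let $w=\sup_l\W^l$. A pair that is feasible for $c^l_\theta$ is feasible for $c_\theta$, so the first case gives $\sup_k\D_k\ge w$. We must show that $\W\le w$, and we may assume $w<\infty$.

Choose $\theta_l$ and $\pi_l\in\Pi(\mu,\nu)$ with $\int c^l_{\theta_l}\,d\pi_l\le w+1/l$. By tightness, some compact subset of $\X\times\Z$ has mass at least $\frac12$ under every $\pi_l$. It therefore contains a point $(x_l,z_l)$ with $c^l_{\theta_l}(x_l,z_l)\le2w+2$. For $l>2w+3$, the definition of $c^l$ gives a point $(x_l',\theta_l',z_l')$ within distance $(2w+3)/l$ of $(x_l,\theta_l,z_l)$ such that $c_{\theta_l'}(x_l',z_l')\le2w+3$.

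Along a subsequence, $(x_l,z_l)$ converges, and hence so does $(x_l',z_l')$. By Assumption \ref{asmp}(iii) and the compactness of $\Pi(\mu,\nu)$, along a further subsequence $\theta_l\to\theta$ and $\pi_l\to\pi\in\Pi(\mu,\nu)$. For each fixed $j$,
\[
\int c^j_\theta\,d\pi=\lim_l\int c^j_{\theta_l}\,d\pi_l\le w.
\]
Monotone convergence gives $\W\le\int c_\theta\,d\pi\le w$.
\end{proof}

\subsection{The duality gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(i) Apply Lemma \ref{lem:potentials} with $N(\eps)$ centres. Each $g_{\theta_j}$ has mean zero and oscillation at most $1$. By Jensen's inequality and Hoeffding's lemma, for every $t>0$,
\[
\E\max_j\Big(-\frac1k\sum_ig_{\theta_j}(Z_i)\Big)\le\frac{\log N(\eps)}t+\frac t{8k}.
\]
Optimizing over $t$ gives $\W-\D_k\le\eps+\sqrt{\log N(\eps)/(2k)}$. Also $0\le\D_k\le\W\le1$.

(ii) We may assume $\delta_k(\Theta)>0$. Put $\eps=\delta_k(\Theta)/2\le\frac12$ and $h=\eps/2$. The definition of $\delta_k(\Theta)$ gives $\log N(\eps)\ge k\eps^2>0$. Let $\ell=\lfloor\log_2N(\eps)\rfloor\ge1$. Since $N(\eps)\le2^{\ell+1}-1\le3^\ell$,
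\begin{equation}\label{eq:q}
q:=k/\ell\le(\log3)/\eps^2.
\end{equation}
A maximal $\eps$-separated set has at least $N(\eps)$ points. So we can choose points $\theta_\sigma$, $\sigma\in\{-1,1\}^\ell$, at mutual distances at least $\eps$. Define
\[
s(\theta):=\sum_\sigma\big(h-d_\Theta(\theta,\theta_\sigma)\big)^+\sigma\in\R^\ell.
\]
At most one term is nonzero. Hence all coordinates of $s(\theta)$ have the same absolute value, which we call $|s(\theta)|$, and $s$ is $1$-Lipschitz for the maximum norm.

Let $\X=\Z=\{1,\dots,\ell\}\times[-1,1]\times[0,1]$. The distance between $(j,t,y)$ and $(j',t',y')$ is $1$ if $j\ne j'$, and $\max\{|t-t'|/2,|y-y'|\}$ otherwise. Let $c$ be this distance, and let $\mu=\nu$ be uniform on $\{y=0\}$. For $|u|\le\frac12$, set
\[
\tau_u(t)=\frac{t+u}{1+u}\quad(t\ge-u),\qquad\tau_u(t)=\frac{t+u}{1-u}\quad(t\le-u).
\]
The map $\tau_u$ sends the uniform law on $[-1,1]$ to the law with density $\frac12(1+u\sgn t)$, whose mean is $u/2$. Also $|\partial_u\tau_u|\le2$. Therefore the maps
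\[
T_\theta(j,t,y):=\big(j,\ \tau_{s_j(\theta)}(t),\ h-|s(\theta)|\big)
\]
define a normalized problem. Testing against the $1$-Lipschitz functions $y$ and $\frac12t\sgn s_j(\theta)$ gives, for every $\theta$,
\[
F(\theta,\nu)\ge\max\{h-|s(\theta)|,\ |s(\theta)|/4\}\ge h/5=\delta_k(\Theta)/20.
\]

It remains to show that $\D_k\le0$. Write $Z_i=(J_i,t_i,0)$ and $S_j=\sum_{i:J_i=j}\sgn t_i$. Let $\eta_j=\sgn S_j$, with independent fair signs breaking ties. Given all the $J_i$ and $|t_i|$, the blocks $\big((\sgn t_i)_{i:J_i=j},\eta_j\big)$ are independent, and each is symmetric under a change of sign. So $\eta$ is uniform on $\{-1,1\}^\ell$, and given $\eta=\sigma$, each $Z_i$ has density $1+\beta\sigma_j\sgn t$ with respect to $\nu$, where
\[
\beta=\E[\eta_{J_1}\sgn t_1]=\frac1k\sum_j\E|S_j|=\frac{\E|S_1|}q.
\]
We have $\E S_1^2=q$ and $\E S_1^4\le q+3q^2$. H\"older's inequality and \eqref{eq:q} give
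\[
\beta\ge\frac{(\E S_1^2)^{3/2}}{q\,(\E S_1^4)^{1/2}}\ge\frac1{\sqrt{1+3q}}\ge\frac\eps{\sqrt{1/4+3\log3}}\ge h.
\]
With probability $1-h/\beta$, independently of everything else, replace $\eta$ by a fresh uniform sign vector. This changes $\beta$ to $h$. Given $\eta=\sigma$, each $Z_i$ now has law exactly $\rho_{\theta_\sigma}$. Applying Lemma \ref{lem:split} to the conditional laws of $(Z_1,\dots,Z_k)$ gives $\D_k\le2^{-\ell}\sum_\sigma F(\theta_\sigma,\rho_{\theta_\sigma})=0$.

(iii) One direction is monotonicity. For the other, suppose $\D_1<\W$. The objective in Proposition \ref{prop:level1} is continuous in $P$. So it takes a value $V<\W$ at some finitely supported $P=\sum_jp_j\delta_{\theta_j}$ with all $p_j>0$. Let $\nu_j$ be the image of $\rho_{\theta_j}$ under the transition kernel of an optimal coupling from $\rho_P$ to $\nu$. Then $\sum_jp_j\nu_j=\nu$ and $\sum_jp_jF(\theta_j,\nu_j)\le V$. Put $\alpha=(\min_jp_j)^{k-1}$. Since $p_j\nu_j\le\nu$,
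\[
\alpha\sum_jp_j\nu_j^{\otimes k}\le\sum_jp_j\,\nu_j\otimes\nu^{\otimes(k-1)}=\nu^{\otimes k}.
\]
The difference of the two sides is a nonnegative measure whose marginals all equal $(1-\alpha)\nu$. In Lemma \ref{lem:split}, assign $\theta_j$ to $\nu_j^{\otimes k}$ and an optimal parameter to this remainder. We obtain $\D_k\le\alpha V+(1-\alpha)\W<\W$.
\end{proof}

\section{Orthogonal transformations of the plane}\label{sec:plane}
We identify $\R^2$ with $\mathbb C$. It is convenient to give the atoms of $\mu$ and $\nu$ integer masses with a common total $Q$, and to divide by $Q$ at the end. A \emph{plan} is a nonnegative matrix with these row and column sums. The vertices of the polytope of plans are integer matrices, so a convex function of the plan attains its maximum at an integer plan. As in \cite{BCS}, we work with complex correlations
\[
m(\pi):=\int\bar xz\,d\pi,\qquad\tilde m(\pi):=\int xz\,d\pi.
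\]
With $S=\int|x|^2d\mu+\int|z|^2d\nu$, we have
\begin{equation}\label{eq:rot}
\int|e^{\ii\theta}x-z|^2d\pi=S-2\re\big(e^{-\ii\theta}m(\pi)\big),\qquad
\int|e^{\ii\theta}\bar x-z|^2d\pi=S-2\re\big(e^{-\ii\theta}\tilde m(\pi)\big).
\end{equation}
Thus alignment by rotations maximizes $|m|$, and alignment by reflections maximizes $|\tilde m|$. In terms of the Frobenius norm,
\begin{equation}\label{eq:frob}
|m(\pi)|^2+|\tilde m(\pi)|^2=2\Big\|\int xz^\top d\pi\Big\|^2.
\end{equation}

We reduce from the following problem: given integers $a_1,\dots,a_r$, is there a nonempty set $I$ with $\sum_{j\in I}a_j=0$? It is NP-complete, as one sees by appending the negative of the target to an instance of \textsc{Subset Sum} \cite{GJ}. We first encode it as the question whether a linear function of a network flow touches a parabola away from the origin. We then realize the network by point clouds, so that the parabola becomes, approximately, a short arc of a circle $|m|=\text{const}$.

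\subsection{A network}
The shape of the ladders below is taken from the counting gadget of Disser and Skutella \cite{DS}, a simplification of Zadeh's network \cite{Za}. They put the input into the costs of two parallel gadgets, whereas we put it into the capacities of two gadgets in series. That a single concave quadratic term can make optimization over a general polytope NP-hard is due to Pardalos and Vavasis \cite{PV}.

Put
\[
B=1+\sum_j|a_j|,\qquad d_j=2^jB,\qquad d_j'=2^jB+a_j,\qquad L_j=\sum_{l\le j}d_l,\qquad L_j'=\sum_{l\le j}d_l'.
\]
Then $d_j>L_{j-1}$ and $d_j'>L_{j-1}'$. The first ladder has nodes $s_0,t_0,\dots,s_r,t_r$. For $1\le j\le r$ it has four arcs of capacity $L_j$:
\[
s_j\to s_{j-1}\ \text{ and }\ t_{j-1}\to t_j\ \text{ of weight }0,\qquad
s_{j-1}\to t_j\ \text{ and }\ s_j\to t_{j-1}\ \text{ of weight }L_j.
\]
The second ladder is built in the same way from $L_j'$, on nodes $s_j',t_j'$. Identify $t_r$ with $s_r'$, and add an arc $e_0:t_r'\to s_r$ of capacity $2L_r$ and weight $0$. There are $4r+3$ nodes and $8r+1$ arcs.

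Write $\nu_e$ and $w_e$ for the capacity and the weight of an arc $e$. A \emph{circulation} is an integer vector $f$ with $0\le f_e\le\nu_e$ whose inflow and outflow agree at every node. Set $v(f)=f_{e_0}$ and $w(f)=\sum_ew_ef_e$.

\begin{lemma}\label{lem:network}
Every circulation satisfies $w(f)\ge v(f)^2$, and $v(f)=0$ only if $f=0$. The values of $v$ on the circulations with $w(f)=v(f)^2$ are exactly the numbers $2\sum_{j\in I}d_j$, where $I\subset\{1,\dots,r\}$ and $\sum_{j\in I}a_j=0$.
\end{lemma}

\begin{proof}
Let $p_j$ and $q_j$ be the flows on $s_{j-1}\to t_j$ and $s_j\to t_{j-1}$, and let $v_j=\sum_{l\le j}(p_l+q_l)$. By induction, conservation at the nodes $s_j,t_j$ with $j<r$ says exactly that $s_j\to s_{j-1}$ carries $v_{j-1}+p_j$ and $t_{j-1}\to t_j$ carries $v_{j-1}+q_j$, for $1\le j\le r$. The same holds in the second ladder, and conservation at the three remaining nodes says that $v_r=v_r'=v(f)$. In particular, $v(f)=0$ forces $f=0$.

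The capacity constraints in the first ladder are $0\le p_j,q_j\le L_j-v_{j-1}$. Hence $v_{j-1}\le v_j\le2L_j-v_{j-1}$, and
\[
2\sum_jL_j(p_j+q_j)-v_r^2=\sum_j(v_j-v_{j-1})(2L_j-v_{j-1}-v_j)\ge0.
\]
Adding the corresponding inequality for the second ladder gives $w(f)\ge v(f)^2$.

Equality in the first ladder means that $v_j\in\{v_{j-1},2L_j-v_{j-1}\}$ for each $j$. By induction, the possible values of $v_j$ are then the numbers $2\sum_{l\in I}d_l$ with $I\subset\{1,\dots,j\}$. Indeed, the second option replaces $I$ by its complement in $\{1,\dots,j\}$, and both options are feasible because $v_{j-1}\le2L_{j-1}<L_j$. So equality in both ladders occurs exactly at the values $2\sum_Id_j=2\sum_Jd_j'$. This equation reads $B(\sum_I2^j-\sum_J2^j)=\sum_Ja_j$. The right side has absolute value less than $B$, so it holds if and only if $I=J$ and $\sum_Ia_j=0$.
\end{proof}

Put $\kappa=(2\sum_ew_e\nu_e)^{-1}\le\frac12$ and $\Phi(f):=v(f)^2-(1-\kappa)w(f)$. Since $v$ and $w$ take integer values, every nonzero circulation satisfies
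\begin{equation}\label{eq:Phi}
\Phi(f)\ge\kappa\ \text{ if }w(f)=v(f)^2,\qquad\Phi(f)\le-\tfrac12\ \text{ otherwise}.
\end{equation}
By Lemma \ref{lem:network}, the first case occurs if and only if there is a nonempty zero-sum set.

\subsection{A planar realization}
Nodes will become source atoms, and arcs will become target atoms. Let $\mu_u$ be the total capacity of the arcs leaving the node $u$.

\begin{lemma}\label{lem:embed}
One can compute in polynomial time distinct rational points $x_u$, rational points $y_e$, and rational numbers $h_u,g_e$ with the following properties.
\begin{itemize}
\item[(i)] $|x_u|\le1$ for all $u$, and $\sum_u\mu_ux_u=0$.
\item[(ii)] $x_{s_r}-x_{t_r'}=1$, and these two points have the least imaginary part among the $x_u$.
\item[(iii)] The slack $\sigma_{ue}:=h_u+g_e-\re(\bar x_uy_e)$ is $0$ if $u$ is an endpoint of $e$, and is at least $1$ otherwise.
\end{itemize}
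\end{lemma}

\begin{proof}
Start from the triangle with $t_r'$ at $0$, $s_r$ at $1$ and $t_r=s_r'$ at $(1+\ii)/2$. For $j=r,\dots,1$, proceed as follows. Take a triangle of the current triangulation that has $s_jt_j$ as an edge, put $s_{j-1}$ at its centroid, and join it to the three corners. Then put $t_{j-1}$ at the centroid of $s_jt_js_{j-1}$ and join it to the corners. This creates the four arcs of level $j$, as well as the edge $s_{j-1}t_{j-1}$ needed for the next step. No edge is ever destroyed. Treat the second ladder in the same way, and translate so that $\sum_u\mu_ux_u=0$. The outer triangle has diameter $1$, so (i) and (ii) hold. The coordinates have polynomially many bits.

As is standard for stacked triangulations, there is a convex function $h$ on the outer triangle whose maximal domains of linearity are the triangles. Indeed, start from $h=0$ and, at each insertion, lower the value at the new vertex slightly. This creates strict convex creases along the three new edges and preserves the old ones. Each edge $e$ then lifts to a bounded face of the epigraph of $h$. So some affine function $\re(\bar xy_e)-g_e$ lies below $h$ and touches it exactly along $e$. Taking $h_u=h(x_u)$ and multiplying $(h_u,g_e,y_e)$ by a large constant gives a real solution of (iii).

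With the $x_u$ fixed, (iii) is a rational linear system of polynomial size in $(h_u,g_e,y_e)$. It is feasible, so linear programming finds a rational solution in polynomial time.
\end{proof}

To keep the optimal transformation close to the identity, we add six \emph{anchors} of unit mass to each measure. Let
\[
(\alpha_1,\dots,\alpha_6)=(1,\ 9,\ -10,\ 5\ii,\ 6\ii,\ -11\ii).
\]
These have distinct moduli, and $\sum\alpha_j=\sum\alpha_j^2=0$, $\sum|\alpha_j|=42$ and $\sum|\alpha_j|^2=364$. The total mass is $Q=6+\sum_e\nu_e$.

Let $\omega_e$ be rational arc weights with polynomially many bits, and put $\omega(f)=\sum_e\omega_ef_e$. We take $\omega=w$, except at one point of Appendix \ref{sec:GW}. For an arc $e$ from $u$ to $u'$, let $\Delta_e=x_{u'}-x_u$. Note that $\Delta_{e_0}=1$. Put
\[
K=100Q^2+\big\lceil2Q\max_e|\omega_e/\Delta_e|\big\rceil.
\]
Let $G\ge20$ be an absolute integer constant, fixed below. For a large integer $H$ and a rational $\Lambda\in[H^2/4,H^2]$, define
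\begin{gather*}
z_e:=Ky_e-\omega_e/\bar\Delta_e-\ii H\,\mathbf 1_{\{e=e_0\}},\\
\mu:=\sum_u\mu_u\delta_{x_u}+\sum_{j=1}^6\delta_{G\alpha_j},\qquad
\nu:=\sum_e\nu_e\delta_{z_e}+\sum_{j=1}^6\delta_{\lambda\alpha_j+\tilde\lambda\bar\alpha_j},
\end{gather*}
where $\lambda$ and $\tilde\lambda$ are chosen next.

A circulation $f$ defines an integer plan $\pi_f$. It sends the $j$th source anchor to the $j$th target anchor, and it sends to $z_e$ the mass $f_e$ from the head of $e$ and the mass $\nu_e-f_e$ from the tail. The marginal condition at $x_u$ is exactly conservation at $u$. Hence the $\pi_f$ are all the integer plans that match the anchors in order and otherwise use only incident pairs $(u,e)$.

The anchors contribute $364G\lambda$ to $m(\pi_f)$ and $364G\tilde\lambda$ to $\tilde m(\pi_f)$. We choose the complex rationals $\lambda,\tilde\lambda$ so that, for the zero circulation,
\[
m(\pi_0)=\Lambda,\qquad\tilde m(\pi_0)=0.
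\]
Then $\lambda=\Lambda/(364G)+O(H)$ and $\tilde\lambda=O(H)$. Here and below, the constants in $O(\cdot)$ do not depend on $H$, $\Lambda$ or the plan. They are at most $2^{p(n)}$, where $n$ is the length of the input and $p$ is a fixed polynomial, and the same is true of $1/\kappa$. So every requirement that $H$ be large is met by an integer with polynomially many bits.

\begin{lemma}\label{lem:plans}
For a suitable $G$ and all large $H$, the following hold.
\begin{itemize}
\item[(i)] For every circulation $f$,
\[
\re m(\pi_f)=\Lambda-\omega(f),\qquad\im m(\pi_f)=-Hv(f)+O(1),\qquad\tilde m(\pi_f)=-\ii Hv(f)+O(1).
\]
\item[(ii)] Any other integer plan that matches the anchors in order has $|m|^2+|\tilde m|^2\le\Lambda^2-18Q^2H^2$.
\item[(iii)] Any integer plan that does not match the anchors in order has $|m|^2+|\tilde m|^2<\Lambda^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\tilde m(\pi_f)=\sum_ef_e\Delta_ez_e=-\ii Hv(f)+O(1)$ and
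\[
m(\pi_f)-\Lambda=\sum_ef_e\bar\Delta_ez_e=K\sum_ef_e\bar\Delta_ey_e-\omega(f)-\ii Hv(f).
\]
By Lemma \ref{lem:embed}(iii), $\re(\bar\Delta_ey_e)$ is the increment of $h_u$ along $e$. Since $f$ is a circulation, $\sum_ef_e\bar\Delta_ey_e$ is purely imaginary.

(ii) Such a plan $\pi$ puts at least one unit on a pair with $\sigma_{ue}\ge1$. Let $D=m(\pi)-\Lambda=\sum_{u,e}(\pi-\pi_0)_{ue}\bar x_uz_e$, and consider the contributions of the three terms of $z_e$ to $\re D$. Since $\pi-\pi_0$ has zero marginals, the first contributes $-K\sum\pi_{ue}\sigma_{ue}\le-K$. The second contributes at most $2Q\max_e|\omega_e/\Delta_e|$. The third contributes $-H\sum_u\pi_{ue_0}(\im x_u-\im x_{t_r'})\le0$. Thus $\re D\le-100Q^2$.

For large $H$ we have $|z_e|\le2H$ for all $e$, so $|D|$ and $|\tilde m(\pi)|$ are at most $4QH$. Since $\Lambda\ge H^2/4$,
\[
|m|^2+|\tilde m|^2=\Lambda^2+2\Lambda\re D+|D|^2+|\tilde m|^2\le\Lambda^2-50Q^2H^2+32Q^2H^2.
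\]

(iii) The anchors have unit mass. So the plan defines a partial injection $\tau$ from source anchors to target anchors, different from the identity of $\{1,\dots,6\}$. Each remaining target anchor receives its mass from a point of modulus at most $1$, and the targets $z_e$ contribute $O(H)$. Therefore $364\,m/\Lambda$ and $364\,\tilde m/\Lambda$ lie within $42/G+O(1/H)$ of
\[
A_\tau:=\sum_j\bar\alpha_j\alpha_{\tau(j)}\qquad\text{and}\qquad\tilde A_\tau:=\sum_j\alpha_j\alpha_{\tau(j)},
\]
respectively, with sums over the domain of $\tau$. Let $\Gamma_{jl}=\re(\bar\alpha_j\alpha_l)$. Let $\Gamma^\tau_{jl}=\Gamma_{\tau(j)\tau(l)}$ where this is defined, and $0$ elsewhere. By \eqref{eq:frob} and the Cauchy--Schwarz inequality,
\[
|A_\tau|^2+|\tilde A_\tau|^2=2\langle\Gamma,\Gamma^\tau\rangle\le2\|\Gamma\|^2=364^2.
\]
Equality would force $\Gamma^\tau=\Gamma$, which is impossible because the diagonal entries of $\Gamma$ are positive and distinct. There are finitely many $\tau$, so the strict inequality survives the errors when $G$ is a large absolute constant and $H$ is large.
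\end{proof}

The measure $\mu$ is centred. So translating $\nu$ changes neither $m$ nor $\tilde m$, and we may centre $\nu$ as well.

\subsection{Optimal rotations}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take $\omega=w$ and $\Lambda=\frac12(1-\kappa)H^2$.

(i) By Lemma \ref{lem:plans} and $w\ge0$, we have $\max_\pi\re m(\pi)=\Lambda$ and $\max_\pi|\tilde m(\pi)|<\Lambda$. For centred measures, a translation can only increase the cost. By \eqref{eq:rot}, for each of the three groups, the identity is therefore optimal if and only if $|m|\le\Lambda$ on all integer plans. By Lemma \ref{lem:plans}, this can fail only at a plan $\pi_f$ with $f\ne0$, and there
\[
|m(\pi_f)|^2-\Lambda^2=-2\Lambda w(f)+H^2v(f)^2+O(H)=H^2\Phi(f)+O(H).
\]
By \eqref{eq:Phi}, for large $H$ the identity is optimal if and only if there is no nonempty zero-sum set. The construction takes polynomial time, so the question is coNP-hard.

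For $O(d)$, regard the same measures as measures on $\R^d$. For a fixed plan, $\max_{A\in O(d)}\int Ax\cdot z\,d\pi$ is the nuclear norm of $\int xz^\top d\pi$. Padding with zeros does not change this norm, so the answer is the same as for $O(2)$.

The planar questions belong to coNP. For $SO(2)$, non-optimality is witnessed by a vertex $\pi$ for which $|m(\pi)|$ exceeds $\max\re m$, and the latter is a rational number computable by linear programming. For $O(2)$, we also allow $|\tilde m(\pi)|$. For isometries, the identity is not optimal if the means differ; otherwise centring reduces the question to $O(2)$.

(ii) Take $a_1=\dots=a_r=0$. The measures have at most $4r+9$ and $8r+7$ atoms. Let $b$ be one of the $2^r$ distinct numbers $2\sum_{j\in I}d_j$, and consider rotation by the argument of $\zeta=1-2\ii b/H$. Its optimal plans are those that maximize $\re(\bar\zeta m)$. By Lemma \ref{lem:plans}(i),
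\[
\re\big(\bar\zeta m(\pi_f)\big)=\Lambda+b^2-(v(f)-b)^2-\big(w(f)-v(f)^2\big)+O(1/H).
\]
The two subtracted terms are nonnegative integers, and by Lemma \ref{lem:network} both vanish for some $f$. Every integer plan not of the form $\pi_f$ has $\re(\bar\zeta m)<\Lambda|\zeta|\le\Lambda+(1-\kappa)b^2$. For large $H$ such a plan is not optimal; when $b=0$, compare it with $\pi_0$. Hence every optimal vertex, and so every optimal plan, sends exactly $b$ units from $x_{s_r}$ to $z_{e_0}$. No plan can do this for two values of $b$.
\end{proof}

\appendix

\section{Proof of Corollary \ref{cor:GW}}\label{sec:GW}
Suppose that $\mu$ is centred, let $z_*$ be the mean of $\nu$, and put $J(\pi)=\int|x|^2|z-z_*|^2d\pi$. Expand the squares, as in \cite{ZGMS}, and use \eqref{eq:frob}. For the probability measures $\mu/Q$ and $\nu/Q$, this gives
\[
\mathrm{IGW}^2=C_1-Q^{-2}\max_\pi\{|m|^2+|\tilde m|^2\},\qquad
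\mathrm{GW}^2=C_2-4Q^{-2}\max_\pi\{|m|^2+|\tilde m|^2+QJ\},
\]
where $C_1$ and $C_2$ depend only on the marginals. The first formula needs no centring, and $\mathrm{GW}$ is translation invariant. Both maxima are attained at vertices, so both problems belong to NP. For hardness, use the construction of Section \ref{sec:plane} with $\Lambda=(1-\kappa)H^2$, and let $t$ be the value of the Gromov--Wasserstein objective at $\pi_0/Q$. We show that some plan does strictly better than $\pi_0$ if and only if there is a nonempty zero-sum set.

For $\mathrm{IGW}$, take $\omega=w$. By Lemma \ref{lem:plans}, the only integer plans that can do better are the $\pi_f$ with $f\ne0$, and
\[
|m(\pi_f)|^2+|\tilde m(\pi_f)|^2-\Lambda^2=2H^2\Phi(f)+O(H).
\]
The claim follows from \eqref{eq:Phi}.

For $\mathrm{GW}$, we check that the term $QJ$ does not rescue the other plans. For a plan as in Lemma \ref{lem:plans}(ii), the bounds $|x_u|\le1$ and $|z_e-z_*|\le4H$ give $Q(J(\pi)-J(\pi_0))\le16Q^2H^2$. This is less than the margin $18Q^2H^2$. For a plan as in Lemma \ref{lem:plans}(iii),
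\[
\Big(\frac{364}\Lambda\Big)^2\big(J(\pi)-J(\pi_0)\big)\le\sum_j|\alpha_j|^2|\alpha_{\tau(j)}|^2-\sum_{j=1}^6|\alpha_j|^4+\frac{364}{G^2}+O(1/H).
\]
By the Cauchy--Schwarz inequality and the distinctness of the moduli, the difference of the two sums is a negative integer. Since $G\ge20$, the right side is negative for large $H$.

It remains to consider the plans $\pi_f$. Let $\chi_e$ be the increment of $|x_u|^2$ along $e$, so that $\sum_ef_e\chi_e=0$. The target anchors sum to zero, so $z_*=-\ii qH+O(1)$ with $q=\nu_{e_0}/Q$. Hence $|z_e-z_*|^2$ equals $q^2H^2+O(H)$ for $e\ne e_0$, and $(1-q)^2H^2+O(H)$ for $e=e_0$. Therefore
\[
Q\big(J(\pi_f)-J(\pi_0)\big)=Q\sum_ef_e\chi_e|z_e-z_*|^2=\beta H^2v(f)+O(H),\qquad\beta:=Q(1-2q)\chi_{e_0}.
\]
The number $\beta$ depends only on the network and the points $x_u$. So we may take $\omega_{e_0}=\beta/(2-2\kappa)$, and $\omega_e=w_e$ for the other arcs. The gain of $\pi_f$ over $\pi_0$ is then
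\[
-2\Lambda\omega(f)+2H^2v(f)^2+\beta H^2v(f)+O(H)=2H^2\Phi(f)+O(H),
\]
and \eqref{eq:Phi} completes the proof. \qed

\end{document}
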